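\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{cnstr}{Construction}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nearly Maximally Recoverable Codes for Every Topology
and Connections to Transversal Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The layout of a storage system dictates which symbols each parity check may involve. With random coefficients from a large field, the resulting code corrects every erasure pattern that satisfies Hall's condition. Finding such coefficients in deterministic polynomial time is the open problem of representing transversal matroids. We solve this problem up to an arbitrarily small constant margin. For every fixed $\eps>0$ we compute, in polynomial time, one $n\times n$ integer matrix with the following property. Whichever of its entries are replaced by zeros, a set of columns is independent provided that every $s$ of them retain positions in at least $(1+\eps)s$ rows. The result holds over the rationals and over large prime fields. For sparse topologies we give a second construction that works in every fixed characteristic. The main ingredient is a refinement step that lowers the relative rank deficiency from $1/K$ to $1/K^{5/4}$, at a cost polynomial in $K$ and $\log n$. The case $\eps=0$ remains open.
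\end{abstract}

\section{Introduction}

An erasure code for distributed storage is usually designed in two stages. First one decides which symbols take part in which parity checks. This choice, called the \emph{topology}, reflects the placement of the data and the cost of repairing it. Then one picks the coefficients of the checks, with the aim of tolerating as many failures as the topology permits.

We describe a topology by a bipartite graph $G$ with $n$ symbols on one side and at most $n$ checks on the other. For a set $S$ of symbols, $N(S)$ is the set of adjacent checks. A code has topology $G$ if it has a parity-check matrix that vanishes outside the edges of $G$. It corrects the erasure pattern $S$ exactly when the columns indexed by $S$ are independent, and this requires Hall's condition
\begin{equation}
|N(S')|\ge |S'|\quad\text{for all }S'\subseteq S.
\label{eq:hall}
\end{equation}
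For generic coefficients, \eqref{eq:hall} is also sufficient \cite{edmonds}. A code that corrects all these patterns is called \emph{maximally recoverable} \cite{chl,ghjy}. Explicit constructions are known for several structured topologies, and \cite{survey} is a recent survey.

For a general topology, the sets that satisfy \eqref{eq:hall} form a transversal matroid, and a maximally recoverable code is a linear representation of that matroid. Such representations are also a standard tool in parameterized algorithms \cite{marx}. Random coefficients produce one, but no deterministic polynomial-time construction is known \cite{kk}. There is a construction that runs in polynomial time when the rank is bounded \cite{mprs}. The isolating weights of \cite{fgt} give quasi-polynomial time in general, see also \cite{lmpsz}. The difficulty is that one choice of coefficients must keep exponentially many determinants nonzero.

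We say that a pattern $S$ has \emph{margin} $\eps$ if
\begin{equation}
|N(S')|\ge (1+\eps)|S'|\quad\text{for all }S'\subseteq S.
\label{eq:margin}
\end{equation}
This asks for far less than the usual analysis of expander codes \cite{ss}, which needs a check that sees exactly one erasure. Under \eqref{eq:margin} every check may see many erasures, so the values of the coefficients matter. To our knowledge, no polynomial-time construction for general topologies was known for any constant margin, however large.

{\bf Our Contribution:}
For every fixed $\eps>0$ and every topology, we construct in deterministic polynomial time a scalar code that corrects all patterns of margin $\eps$. The coefficients depend only on $n$ and $\eps$. The main step takes coefficients whose rank deficiency is at most a $1/K$ fraction of the number of checks, and redraws a fraction of about $K^{-2/3}$ of the checks. Because of the margin, discarding these checks loses little rank, while their replacements remove most of the old kernel. The new choices come from a sample space of size polynomial in $K$ and $\log n$. Since $K$ grows doubly exponentially, the product of all these sizes is polynomial in $n$.

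We do not reach $\eps=0$, and the exponent of the running time depends badly on $\eps$. For dense topologies we also need characteristic zero or a large prime field.

Two lines of work are closest to ours. Subspace designs \cite{gk} can imitate generic coefficients when each coefficient is allowed to be a matrix \cite{bcdz,cggrt}, and Koana and Kumabe \cite{kk} construct approximate representations of transversal matroids in which each element receives a block of columns. These results do not give scalar coefficients. Bl\"aser, Jindal and Pandey \cite{bjp} find scalars that attain a $1-\eps$ fraction of the rank of one given symbolic matrix. Erasure correction needs full rank, for exponentially many matrices at once.

Section~\ref{sec:con} describes the construction. Section~\ref{sec:sys} passes from graphs to systems of subspaces and develops the tools we need for them. Section~\ref{sec:proof} proves the main theorem. Section~\ref{sec:more} treats patterns that have no margin, and Section~\ref{sec:sparse} treats sparse topologies in small characteristic.

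\section{Code Construction}
\label{sec:con}

Fix a rational $0<\eps\le1$. A \emph{curve of width $d$} is a tuple $q=(q_1,\ldots,q_n)$ with $q_j\in\mathbb{Z}[t]^d$. We think of $q_j$ as the coefficients of check $j$, and we regard a point as a constant curve. Given curves $q^{(0)},\ldots,q^{(M)}$ and a positive integer $R$, their \emph{$R$-merge} is
\begin{equation}
\sum_{i=0}^M q^{(i)}(t)\prod_{i'\ne i}\bigl(t^{DR}-i'\bigr),
\label{eq:merge}
\end{equation}
where $D$ is the maximum of $1$ and the degrees of the curves. Its degree is at most $D(1+MR)$.

We use two standard sample spaces. Let $d'\le 2d$ be the least power of two exceeding $d$. Evaluating a random polynomial of degree at most three over $\F_{d'}$ at $d$ points, and keeping one bit of each value, turns $4\log_2d'$ random bits into $d$ four-wise independent uniform signs. Thus, if $Q\ge(2d)^4$ is a power of two, a uniform $\sigma\in\F_Q$ determines such a vector $\xi(\sigma)\in\{\pm1\}^d$.

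\emph{The space $\Omega_d$.} Let $Q$ be the least power of two with $Q\ge n(2d)^4$, and view $[n]$ as a subset of $\F_Q$. For uniform $a,b\in\F_Q$, put $\xi_j=\xi(aj+b)$. The vectors $\xi_1,\ldots,\xi_n$ are pairwise independent. On the $Q^2$ sample points we place the Margulis graph. It is $8$-regular, and its nontrivial normalized eigenvalues have absolute value at most $5\sqrt2/8$ \cite[Section 8]{hlw}.

\emph{The space $\Omega_{d,K}$, for $K\ge2$.} Let $p$ be the power of two with $K^{-2/3}/2<p\le K^{-2/3}$. Let $Q$ be the least power of two with $Q\ge(2dK)^4\log_2(2n)$, and let $\chi_j$ be the polynomial whose coefficients are the binary digits of $j$. For uniform $\alpha,a,b\in\F_Q$, put $\sigma_j=a\chi_j(\alpha)+b$ and $\xi_j=\xi(\sigma_j)$. Reserve $\log_2(1/p)$ bits of $\sigma_j$ that $\xi_j$ does not use, and call $j$ \emph{marked} if they are all zero. Distinct indices $j,j'$ \emph{collide} if $\chi_j(\alpha)=\chi_{j'}(\alpha)$. This has probability at most
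\[
\beta=(dK)^{-2}.
\]
Given any $\alpha$ for which they do not collide, $\sigma_j$ and $\sigma_{j'}$ are independent and uniform.

Set
\[
\Lambda_0=1+\frac\eps4,\qquad \tau=\frac12\Bigl(1-\frac1{\Lambda_0}\Bigr),\qquad
K_0=\bigl\lceil(16/\tau^2)^{12}\bigr\rceil,\qquad d=\lceil c_1\ln (2n)\rceil .
\]
The constant $c_1$ and the integer $k$ used below depend only on $\eps$. They are fixed in Lemmas~\ref{lem:widen} and~\ref{lem:start}.

\begin{cnstr}
\label{con}
\begin{enumerate}
\item \emph{Start.} Let $q$ be the $(n+1)$-merge of all sums of $k$ points of $\Omega_d$, repetitions allowed. Set $K=K_0$.
\item \emph{Refine.} Repeat the following while $K\le n$. For each point of $\Omega_{d,K}$, form a curve from $q$ by replacing $q_j$ with $\xi_j$ for every marked $j$. Let $K'=\lfloor K^{5/4}\rfloor$. Replace $q$ by the $2K'$-merge of $q$ and all these curves, and replace $K$ by $K'$.
\item \emph{Widen.} Consider a walk with $d$ vertices in the Margulis graph on $\Omega_n$. Let $\Xi_j$ be the $d\times n$ matrix whose rows are the vectors $\xi_j$ seen along the walk, and form the curve $(\Xi_1^\top q_1,\ldots,\Xi_n^\top q_n)$ of width $n$. Let $\bar q$ be the $(n+1)$-merge of these curves over all walks.
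\item \emph{Evaluate.} Let $h$ be the largest sum of absolute values of the coefficients of an entry of $\bar q$, and let $\omega=n!\,h^n+1$. Output the $n\times n$ matrix $X$ whose $j$-th row is $\bar q_j(\omega)$.
\end{enumerate}
For a topology $G$, the parity-check matrix $X_G$ agrees with $X$ on the edges of $G$ and is zero elsewhere.
\end{cnstr}

{\bf Remarks}
\begin{itemize}
\item The first two steps work in width $d=O(\log n)$. Refining directly in width $n$ would cost a factor $n^{O(1)}$ in each of the $O(\log\log n)$ rounds.
\item Seed lengths that grow geometrically from round to round are a familiar device in pseudorandomness, see for instance \cite{crsw}.
\end{itemize}

\begin{theo}
\label{thm:main}
For fixed $\eps$, Construction~\ref{con} runs in time polynomial in $n$. For every topology $G$, the code defined by $X_G$ corrects every erasure pattern of margin $\eps$. This holds over $\mathbb{Q}$, and modulo every prime larger than $n!\max_{j,i}|X_{ji}|^n$, a number with polynomially many bits.
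\end{theo}

The kernel that one round passes to the next is not described by a graph. We therefore prove the theorem for a wider class of objects, which is closed under the operations we need.

\section{Systems of Subspaces and Their Scaling}
\label{sec:sys}

\subsection{Systems and Nullity}

\begin{defin}
A \emph{system of width $d$} consists of a finite-dimensional real vector space $U$, a set $J\subseteq[n]$ of checks, and linear maps $L_j:U\to\R^d$ for $j\in J$. For a subspace $C\subseteq U$, let $N(C)=\{j\in J:L_jC\ne0\}$. The system is \emph{$\Lambda$-expanding} if $|N(C)|\ge\Lambda\dim C$ for every $C$.
\end{defin}

We write $(U,J)$ for the system. We obtain other systems by restricting to a subspace of $U$ or to a subset of $J$. For $x\in(\R^d)^n$, let $B(x)$ be the matrix with rows $x_j^\top L_j$, $j\in J$, and let $\nu(x)=\dim\ker B(x)$. For a curve $q$, let $\nu(q)$ be the nullity of $B(q(t))$ over $\R(t)$. Then $\nu(q(t_0))\ge\nu(q)$ for every real $t_0$, with equality for all but finitely many.

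\noindent{\bf Example:} Given a topology $G$ and a pattern $S$, take $U=\R^S\subseteq\R^n$, and let $L_j$ set to zero the coordinates not adjacent to check $j$. Then $B(\bar q(\omega))$ consists of the columns of $X_G$ indexed by $S$. A subspace $C$ with support $S'$ has $N(C)=N(S')$ and $\dim C\le|S'|$. Hence a pattern of margin $\eps$ gives a $(1+\eps)$-expanding system.

For $I\subseteq J$, put $U_I=\bigcap_{j\in J\setminus I}\ker L_j$. Note that $N(U_I)\subseteq I$, and that $C\subseteq U_{N(C)}$ for every $C$.

\begin{lem}
\label{lem:cut}
Let $\delta=\max_C\,(\dim C-|N(C)|/\Lambda)$. There is a subspace $U'$ of codimension $\lceil\delta\rceil$ such that $(U',J)$ is $\Lambda$-expanding.
\end{lem}

\begin{IEEEproof}
Choose $U'$ in general position with respect to the finitely many spaces $U_I$. Since $\dim U_I\le|I|/\Lambda+\delta$,
\[
\dim(U'\cap U_I)=\max(0,\dim U_I-\lceil\delta\rceil)\le|I|/\Lambda .
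\]
For $C\subseteq U'$, apply this with $I=N(C)$.
\end{IEEEproof}

\begin{lem}
\label{lem:merge}
If $q$ is the $R$-merge of $q^{(0)},\ldots,q^{(M)}$, then every system satisfies
\[
\nu(q)\le\min_i\nu(q^{(i)})+\frac{\dim U}{R}.
\]
\end{lem}

\begin{IEEEproof}
Replace $t^{DR}$ in \eqref{eq:merge} by a new variable $s$, and let $\rho$ be the rank of the resulting matrix $B$ over $\R(t,s)$. Setting $s=i$ gives a nonzero multiple of $q^{(i)}$, so $\rho\ge\dim U-\nu(q^{(i)})$ for every $i$. Take a nonzero $\rho\times\rho$ minor. Its degree in $t$ is at most $\rho D$. If the rank falls to $\rho-e$ at $s=t^{DR}$, then $(s-t^{DR})^e$ divides this minor in $\R(t)[s]$. The divisor is monic in $s$, so it also divides the minor in $\R[t,s]$. Hence $eDR\le\rho D$.
\end{IEEEproof}

A $\Lambda$-expanding system with $\Lambda\ge1$ has $\dim U\le|J|\le n$. For such a system an $(n+1)$-merge loses nothing, because nullities are integers.

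\subsection{From Expansion to Second Moments}

Changing the basis of $U$, or multiplying each $L_j$ by a positive number, affects neither $N(\cdot)$ nor $\nu(\cdot)$. We call a system \emph{$\Lambda$-normalized} if the matrices $P_j=L_j^\top L_j$ satisfy
\[
\tr P_j<1\quad(j\in J),\qquad \sum_{j\in J}P_j=\Lambda\,\mathrm{Id}.
\]
The next proposition is a variant of the scaling theorems of Forster \cite{forster} and of Gurvits and Samorodnitsky \cite{gs}. We include the proof.

\begin{prop}
\label{prop:scale}
Let $\Lambda>0$. If $|N(C)|>\Lambda\dim C$ for every nonzero $C$, then these two operations make the system $\Lambda$-normalized.
\end{prop}

\begin{IEEEproof}
The system is $\Lambda'$-expanding for some $\Lambda'>\Lambda$. Let $\Pi_C$ be the orthogonal projection onto $C$. By compactness of the Grassmannians, there is $0<\kappa\le1$ such that every $C$ has at least $\Lambda'\dim C$ checks with $\tr(\Pi_CP_j)\ge\kappa$. For a positive definite matrix $V$ with eigenvalues $\lambda_i$, define
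\[
F(V)=\sum_{j\in J}\ln\bigl(1+\tr(VP_j)\bigr)-\Lambda\ln\det V .
\]
For $s\ge0$, let $C_s$ be spanned by the eigenvectors with $\lambda_i>e^s$. Since $V\succeq e^s\Pi_{C_s}$, at least $\Lambda'\dim C_s$ checks satisfy $\ln(1+\tr(VP_j))+\ln(1/\kappa)\ge s$. Integrating over $s$, and writing $\ln^+=\max(\ln,0)$, gives
\[
F(V)\ge(\Lambda'-\Lambda)\sum_i\ln^+\lambda_i+\Lambda\sum_i\ln^+(1/\lambda_i)-|J|\ln(1/\kappa).
\]
So $F$ attains its minimum. At a minimizer, $\sum_jP_j/(1+\tr(VP_j))=\Lambda V^{-1}$. Replace $L_j$ by $L_jV^{1/2}/\sqrt{1+\tr(VP_j)}$.
\end{IEEEproof}

\begin{lem}
\label{lem:mom}
Consider a $\Lambda$-normalized system. Let $\xi_j$ be a standard Gaussian vector or a vector of four-wise independent uniform signs, and put $g_j=L_j^\top\xi_j$.
\begin{enumerate}
\item $\E\,g_jg_j^\top=P_j$ and $\E\,|g_j|^2g_jg_j^\top\preceq3P_j$.
\item Suppose that the $\xi_j$ are pairwise independent. If $W_j=\psi(|g_j|^2)\,g_jg_j^\top$ for a continuous function $0\le\psi\le1$, then $W=\sum_jW_j$ satisfies $\E W^2\preceq(\Lambda^2+3\Lambda)\,\mathrm{Id}$.
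\end{enumerate}
\end{lem}

\begin{IEEEproof}
The first identity is immediate. For positive semidefinite $A_1,A_2$, expanding the fourth moments gives
\[
\E\,(\xi_j^\top A_1\xi_j)(\xi_j^\top A_2\xi_j)\le\tr A_1\tr A_2+2\tr(A_1A_2).
\]
Take $A_1=L_jL_j^\top$ and $A_2=L_juu^\top L_j^\top$. The right side becomes $(\tr P_j)\,u^\top P_ju+2u^\top P_j^2u\le3u^\top P_ju$. For the second part, pairwise independence gives
\[
\E W^2=(\E W)^2-\sum_j(\E W_j)^2+\sum_j\E W_j^2 .
\]
Here $0\preceq\E W\preceq\Lambda\,\mathrm{Id}$ and $\E W_j^2\preceq3P_j$.
\end{IEEEproof}

\section{Recoverability of the Code Construction}
\label{sec:proof}

We call a curve $q$ of width $d$ \emph{$K$-good} if $\nu(q)\le|J|/K$ for every $\Lambda_0$-expanding system $(U,J)$ of width $d$. The bound is relative to $|J|$, so it also applies to small parts of a large system. The next three lemmas analyze the first three steps of Construction~\ref{con}.

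For the first step we compare a sum of sign vectors with a Gaussian vector by the Lindeberg replacement method. Kane \cite{kane} used sums of vectors of bounded independence in a similar way. We need a theorem of Gurvits \cite{gurvits}: if $A_1,\ldots,A_m$ are positive semidefinite $m\times m$ matrices of trace one whose sum is the identity, then the coefficient of $z_1\cdots z_m$ in $\det(\sum_jz_jA_j)$ is at least $m!/m^m$.

\begin{lem}
\label{lem:start}
There is an integer $k$, depending only on $K_0$, for which Step 1 produces a $K_0$-good curve.
\end{lem}

\begin{IEEEproof}
Take a $\Lambda_0$-expanding system with $c=\dim U\ge1$ and $m=|J|>c$. By Proposition~\ref{prop:scale} we may assume that it is $1$-normalized. Let $\mu_1,\ldots,\mu_c$ be the eigenvalues of $Y=B(x)^\top B(x)$. Put $\eta=e^{-12K_0}$ and
\[
\phi(x)=\sum_{i=1}^c\frac{\eta^2}{\eta^2+\mu_i}\ \ge\ \nu(x).
\]

\emph{Gaussian coefficients.} Let $x$ be standard Gaussian. For a $c$-subset $I\subseteq J$, let $D_I\ge0$ be the coefficient of $\prod_{j\in I}z_j$ in $\det(\sum_jz_jP_j)$. This coefficient is multilinear in the $P_j$, so the Cauchy--Binet formula gives $\E\det Y=\sum_ID_I$. The numbers $w_j=(1-\tr P_j)/(m-c)$ are positive and sum to one. Applying the theorem of Gurvits to the matrices $P_j\oplus w_j\mathrm{Id}_{m-c}$, we get
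\[
e^{-m}\le\sum_ID_I\,(m-c)!\prod_{j\in J\setminus I}w_j\le\E\det Y .
\]
The last step holds because $(m-c)!\prod_{j\in J\setminus I}w_j$ is one term in the expansion of $(\sum_jw_j)^{m-c}=1$.

Now reveal the vectors $x_j$, $j\in J$, one at a time, and let $F_l$ be the conditional expectation of $\det Y$ after $l$ of them. Recall that $\det(A+gg^\top)=\det A+g^\top\mathrm{adj}(A)g$. Given the first $l-1$ vectors, we can therefore write $F_l/F_{l-1}=a_0+\sum_{i\ge1}a_i\zeta_i^2$, where the $\zeta_i$ are standard Gaussians and the $a_i$ are nonnegative with sum one. The logarithm is concave and $\E\ln\zeta_i^2>-2$, so $\E\ln(F_l/F_{l-1})\ge-2$. Hence $\E\ln\det Y\ge-3m$.

Since $\E\sum_i\ln^+\mu_i\le\E\tr Y=c$, it follows that $\E\sum_i\ln^+(1/\mu_i)\le4m$. An eigenvalue larger than $\eta$ contributes at most $\eta$ to $\phi$. Therefore
\begin{equation}
\E\phi(x)\le\Bigl(\frac4{\ln(1/\eta)}+\eta\Bigr)m\le\frac{2m}{3K_0}.
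\label{eq:gauss}
\end{equation}

\emph{Sums of sign vectors.} Let $H(x)=\left(\begin{smallmatrix}0&B(x)\\ B(x)^\top&0\end{smallmatrix}\right)$. Then
\[
2\phi(x)+m-c=\eta\,\mathrm{Im}\tr\bigl(H(x)-\mathrm{i}\eta\bigr)^{-1}.
\]
The inverse has operator norm at most $1/\eta$. Differentiating three times and applying H\"older's inequality for Schatten norms gives, for all $x$, $y$ and $s$,
\[
\Bigl|\frac{d^3}{ds^3}\phi(x+sy)\Bigr|\le6\eta^{-3}\tr\bigl(B(y)^\top B(y)\bigr)^{3/2}.
\]
If $y$ is standard Gaussian or is drawn from $\Omega_d$, the last trace has expectation at most $(c+4c)/2\le3m$. This follows from Lemma~\ref{lem:mom} and the inequality $\mu^{3/2}\le(\mu+\mu^2)/2$. The two distributions also have the same mean and covariance.

Write the Gaussian point as $k^{-1/2}$ times a sum of $k$ independent Gaussian points. Replace these one at a time by independent samples from $\Omega_d$. By Taylor's theorem, each replacement changes $\E\phi$ by at most $6\eta^{-3}k^{-3/2}m$. For $k\ge(18K_0)^2\eta^{-6}$, the total change is at most $m/(3K_0)$. Scaling $x$ does not change $\nu(x)$, so by \eqref{eq:gauss} some sum of $k$ points of $\Omega_d$ has nullity at most $m/K_0$. Lemma~\ref{lem:merge} completes the proof.
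\end{IEEEproof}

The next lemma is the main step. It twice bounds a nullity by a second moment after scaling, a method used for design matrices in \cite{bdwy}.

\begin{lem}
\label{lem:refine}
If $q$ is $K$-good and $K\ge K_0$, then one round of Step 2 produces a $K'$-good curve.
\end{lem}

\begin{IEEEproof}
Take a $\Lambda_0$-expanding system $(U,J)$ and put $m=|J|$. By Lemma~\ref{lem:merge}, it suffices to show that one of the merged curves has nullity at most $m/(2K')$. If $m<K$, then $\nu(q)=0$. So assume $m\ge K$.

\emph{Two consequences of goodness.} To each $I\subseteq J$ we attach two $\Lambda_0$-expanding systems. The first is $(U_I,I)$. For the second, note that the quantity $\delta$ of Lemma~\ref{lem:cut} is at most $|I|/\Lambda_0$ for the system $(U,J\setminus I)$. So there is a $\Lambda_0$-expanding system $(U',J\setminus I)$ in which $U'$ has codimension at most $|I|/\Lambda_0+1$.

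Choose a real $t_0$ at which all these finitely many systems attain their nullity over $\R(t)$. Put $x=q(t_0)$ and $C_0=\ker B(x)$, and let $Z\subseteq\R^J$ be the image of $B(x)$. Let $z(I)$ be the dimension of the subspace of $Z$ supported on $I$. Applying $K$-goodness to the first system, with $I=N(C)$, gives
\begin{equation}
|N(C)|\ge K\dim C\qquad\text{for all }C\subseteq C_0.
\label{eq:spread}
\end{equation}
In particular, $c_0=\dim C_0$ is at most $m/K$. The rows of $B(x)$ outside $I$ have a kernel of dimension $c_0+z(I)$. Applying $K$-goodness to the second system therefore gives
\begin{equation}
z(I)\le\frac{|I|}{\Lambda_0}+1+\frac mK\le(1-2\tau)|I|+\frac{2m}K.
\label{eq:robust}
\end{equation}

Now draw a point of $\Omega_{d,K}$, and let $A$ be the set of marked checks in $J$. Let $x'$ be the value at $t_0$ of the corresponding curve. The unmarked rows have a kernel that contains $C_0$ with codimension $z(A)$. Hence
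\begin{equation}
\nu(x')\le z(A)+\dim C_1,\qquad
C_1=\{u\in C_0:\ \xi_j^\top L_ju=0\text{ for all }j\in A\}.
\label{eq:split}
\end{equation}
We bound the expectations of the two terms.

\emph{The cost of discarding the marked rows.} Let $I_0$ be an inclusion-maximal set with $z(I_0)\ge(1-\tau)|I_0|$. By \eqref{eq:robust}, $|I_0|\le2m/(K\tau)$. The function $z$ is superadditive on disjoint sets, so $z(I)<(1-\tau)|I|$ for every nonempty $I\subseteq J\setminus I_0$.

Let $Z_1$ be the subspace of $Z$ supported on $J\setminus I_0$. With its coordinate functionals, it is a system of width one to which Proposition~\ref{prop:scale} applies with $\Lambda=1/(1-\tau)$. Thus, after a rescaling of the coordinates, the orthogonal projection $\Pi$ onto $Z_1$ has all diagonal entries below $1-\tau$.

Let $O$ be the principal submatrix of $\Pi$ on $A\setminus I_0$, with its diagonal set to zero. Every $v\in Z_1$ supported on $A\setminus I_0$ has $v^\top\Pi v=|v|^2$, and so $v^\top Ov\ge\tau|v|^2$. Hence at least $z(A\setminus I_0)$ eigenvalues of $O$ are at least $\tau$. This gives
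\[
z(A)\le|A\cap I_0|+z(A\setminus I_0)\le|A\cap I_0|+\tau^{-2}\|O\|_F^2 .
\]
Two distinct checks are both marked with probability at most $p^2+\beta$, and $\|\Pi\|_F^2=\dim Z_1\le m$. Therefore
\begin{equation}
\E\,z(A)\le\frac{2pm}{K\tau}+\frac{(p^2+\beta)m}{\tau^2}\le\frac{4m}{\tau^2K^{4/3}}.
\label{eq:cost}
\end{equation}

\emph{The gain from the new rows.} By \eqref{eq:spread} and Proposition~\ref{prop:scale}, we may take the system $(C_0,J)$ to be $\Lambda$-normalized with $\Lambda=K/2$. In that system, put $g_j=L_j^\top\xi_j$ and $Y=\sum_{j\in A}g_jg_j^\top$. Then $C_1=\ker Y$ and $\E Y=p\Lambda\,\mathrm{Id}$.

Consider $\tr Y^2=\sum_{j,j'\in A}\langle g_j,g_{j'}\rangle^2$. By Lemma~\ref{lem:mom}, the term $j=j'$ contributes at most $3p\tr P_j$ in expectation. A pair $j\ne j'$ contributes $p^2\tr(P_jP_{j'})$ in expectation when it does not collide. It always contributes at most $d^2\|L_jL_{j'}^\top\|_F^2=d^2\tr(P_jP_{j'})$. Summing,
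\[
\E\tr Y^2\le3p\Lambda c_0+(p^2+\beta d^2)\Lambda^2c_0 .
\]
Each zero eigenvalue of $Y$ contributes $(p\Lambda)^2$ to $\|Y-p\Lambda\,\mathrm{Id}\|_F^2$. Hence
\begin{equation}
\E\dim C_1\le\frac{\E\tr Y^2-p^2\Lambda^2c_0}{p^2\Lambda^2}
\le\Bigl(\frac3{p\Lambda}+\frac{\beta d^2}{p^2}\Bigr)c_0\le\frac{16m}{K^{4/3}}.
\label{eq:gain}
\end{equation}

Since $\tau<1/2$ and $K^{1/12}\ge16/\tau^2$, the bounds \eqref{eq:split}--\eqref{eq:gain} give
\[
\E\,\nu(x')\le\frac{8m}{\tau^2K^{4/3}}\le\frac{m}{2K^{5/4}}\le\frac m{2K'} .
\]
Some sample point meets this bound, and the nullity of its curve is at most $\nu(x')$.
\end{IEEEproof}

For the third step we use the matrix expander Chernoff bound of Garg, Lee, Song and Srivastava \cite{glss}. Consider a regular graph whose nontrivial normalized eigenvalues have absolute value at most $\lambda<1$. Let $F$ assign to its vertices symmetric $r\times r$ matrices of norm at most one, with mean zero. Then a stationary walk $v_1,\ldots,v_d$ satisfies, for $0<\gamma<1$ and an absolute constant $c_2>0$,
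\begin{equation}
\Pr\Bigl[\Bigl\|\frac1d\sum_{l=1}^dF(v_l)\Bigr\|\ge\gamma\Bigr]\le2r^2e^{-c_2\gamma^2(1-\lambda)d}.
\label{eq:walk}
\end{equation}

\begin{lem}
\label{lem:widen}
There is a constant $c_1$, depending only on $\eps$, with the following property. For every $(1+\eps)$-expanding system of width $n$, some walk in Step 3 makes the maps $\Xi_jL_j$ a $\Lambda_0$-expanding system of width $d$.
\end{lem}

\begin{IEEEproof}
Normalize the system with $\Lambda=1+\eps/2$, and put $\Gamma=240/\eps$. For a point of $\Omega_n$, let $g_j=L_j^\top\xi_j$ and define
\[
W_j=\frac{g_jg_j^\top}{1+|g_j|^2/\Gamma},\qquad W=\sum_{j\in J}W_j,\qquad
\widetilde W=W(\mathrm{Id}+W/\Gamma)^{-1}.
\]
The numbers $\tr W_j$ and the eigenvalues of $\widetilde W$ lie in $[0,\Gamma]$, and $\E\tr W_j\le1$. We also have $W\succeq\widetilde W\succeq W-W^2/\Gamma$ and $W_j\succeq(1-|g_j|^2/\Gamma)g_jg_j^\top$. By Lemma~\ref{lem:mom},
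\[
\E\widetilde W\succeq\Bigl(\Lambda-\frac{\Lambda^2+6\Lambda}\Gamma\Bigr)\mathrm{Id}\succeq\Bigl(\Lambda-\frac\eps{20}\Bigr)\mathrm{Id}.
\]

Form the block-diagonal matrix with blocks $\widetilde W$ and $\tr W_j$, $j\in J$. Its order is at most $2n$. Subtract its mean, divide by $\Gamma$, and apply \eqref{eq:walk} with $\gamma=\eps/(20\Gamma)$. If $c_1$ is large enough, the probability is less than one. Writing a bar for the average along the walk, we obtain a walk with
\[
\overline W\succeq(1+2\eps/5)\,\mathrm{Id},\qquad \tr\overline{W_j}\le1+\eps/20\quad(j\in J).
\]

Let $C$ be a subspace, and let $N'(C)$ be the set of checks with $\Xi_jL_jC\ne0$. Every other check has $\tr(\Pi_C\overline{W_j})=0$. Hence
\[
(1+2\eps/5)\dim C\le\tr(\Pi_C\overline W)\le(1+\eps/20)\,|N'(C)|,
\]
and so $|N'(C)|\ge(1+\eps/4)\dim C$.
\end{IEEEproof}

\begin{prop}
\label{prop:hit}
Every $(1+\eps)$-expanding system of width $n$ has $\nu(\bar q)=0$.
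\end{prop}

\begin{IEEEproof}
By Lemmas~\ref{lem:start} and~\ref{lem:refine}, the curve $q$ at the end of Step 2 is $K$-good for some $K>n$. So it has nullity zero on the system supplied by Lemma~\ref{lem:widen}. Since $q_j^\top\Xi_jL_j=(\Xi_j^\top q_j)^\top L_j$, one of the curves of Step 3 has nullity zero on the original system. Now apply Lemma~\ref{lem:merge}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $S$ have margin $\eps$ in $G$. By the Example and Proposition~\ref{prop:hit}, the matrix $B(\bar q(t))$ has a nonzero $|S|\times|S|$ minor. This minor is an integer polynomial whose coefficients have absolute value at most $n!\,h^n$. By Cauchy's root bound, it does not vanish at $\omega$. Its value there is a minor of $X_G$, so its absolute value is at most $n!\max_{j,i}|X_{ji}|^n$. It therefore stays nonzero modulo every larger prime.

It remains to bound the running time. Step 1 merges $|\Omega_d|^k=n^{O(1)}$ points. A round of Step 2 merges $(dK)^{O(1)}$ curves and multiplies the degree by $(dK)^{O(1)}$. Since $K'\ge K^{6/5}$, there are $O(\log\log n)$ rounds, and the product of their values of $K$ is at most $n^6$. The factors $d^{O(1)}$ contribute $2^{O((\log\log n)^2)}$ in total. Step 3 merges $|\Omega_n|8^{d-1}=n^{O(1)}$ curves. Thus all degrees are polynomial in $n$. A merge of $M$ curves adds $O(M\log M)$ bits to the coefficients, so all bit lengths are polynomial as well.
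\end{IEEEproof}

\section{Patterns Without a Margin}
\label{sec:more}

\subsection{Approximating the whole matroid}

The matrix $X_G$ also gives a guarantee for patterns that violate \eqref{eq:margin}. Let $r(S)$ be the rank of $S$ in the transversal matroid, that is, the size of a largest matching from $S$ to the checks.

\begin{theo}
For every $G$ and $S$, the columns of $X_G$ indexed by $S$ have rank at most $r(S)$ and at least
\[
\min_{S'\subseteq S}\Bigl\lfloor|S\setminus S'|+\frac{|N(S')|}{1+\eps}\Bigr\rfloor\ \ge\ \Bigl\lfloor\frac{r(S)}{1+\eps}\Bigr\rfloor .
\]
\end{theo}

\begin{IEEEproof}
A nonzero minor contains a matching, which gives the upper bound. For the system of the Example and $\Lambda=1+\eps$, the quantity in Lemma~\ref{lem:cut} is $\delta=\max_{S'}(|S'|-|N(S')|/\Lambda)$. That lemma and Proposition~\ref{prop:hit} give $\nu(\bar q)\le\lceil\delta\rceil$. As before, evaluation at $\omega$ keeps every nonzero minor nonzero. The last inequality follows from K\H{o}nig's formula $r(S)=\min_{S'}(|S\setminus S'|+|N(S')|)$.
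\end{IEEEproof}

\subsection{Trading the margin for redundancy}

A small amount of extra redundancy gives every correctable pattern a margin.

\begin{cor}
Fix an integer $b\ge1$. Replace each symbol of a topology $G$ by $b$ copies and each check by $b+1$ copies, joining two copies whenever their originals are adjacent. For the new topology, one can compute in deterministic polynomial time a code that corrects the erasure of all copies of $S$, for every $S$ that satisfies \eqref{eq:hall} in $G$.
\end{cor}

\begin{IEEEproof}
Take a set of copies whose originals form $S'\subseteq S$. It has at most $b|S'|$ elements and at least $(b+1)|S'|$ neighbors. Apply Theorem~\ref{thm:main} with $\eps=1/b$.
\end{IEEEproof}

\section{Extension to Small Characteristic}
\label{sec:sparse}

The preceding proofs rely on positive definite matrices, so they say nothing about fields such as $\F_{2^a}$. When $G$ has bounded degree, a different argument works over these fields. It follows the approach of \cite{fgt}, which gives every short cycle a nonzero alternating weight. The margin guarantees that longer cycles need no attention.

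\begin{theo}
Fix $\eps>0$, an integer $\Delta\ge2$ and a prime $\ell$. Given a topology $G$ of maximum degree $\Delta$, one can compute in deterministic polynomial time a code with topology $G$ over $\F_{\ell^a}$, where $a=n^{O(1)}$, that corrects every pattern of margin $\eps$.
\end{theo}

\begin{IEEEproof}
A simple graph with average degree $\bar d\ge2$ and girth $g$ has at least $(\bar d-1)^{\lfloor(g-1)/2\rfloor}$ vertices \cite{ahl}. Hence a multigraph with $1\le v\le n$ vertices and at least $(1+\eps)v$ edges has a cycle of length at most $g_0=2+2\log_{1+2\eps}n$. Here two parallel edges count as a cycle.

The graph $G$ has at most $n\Delta^{2g_0+1}=n^{O(1)}$ cycles of length at most $2g_0$, and we list them. Number the edges $e_1,e_2,\ldots$, and attach $2^i$ to $e_i$. The alternating sum around each listed cycle is a nonzero integer with $O(n)$ bits. By trial, we find a prime $\pi=n^{O(1)}$ that divides none of these sums. Put $w(e_i)=2^i\bmod\pi$, and give each edge $e$ the coefficient $t^{w(e)}$.

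Suppose that the columns of a pattern of margin $\eps$ have a nontrivial dependency $(y_i)$ over $\F_\ell(t)$, with support $S'$. At each check $j\in N(S')$, the least order of vanishing at $t=0$ among the terms $t^{w(ji)}y_i$ occurs at least twice. So there are distinct neighbors $i,i'\in S'$ of $j$ with
\[
w(ji)+\operatorname{ord}y_i=w(ji')+\operatorname{ord}y_{i'} .
\]
Choosing one such pair for each check gives a multigraph on $S'$ with at least $(1+\eps)|S'|$ edges. It has a cycle of length at most $g_0$. Adding the equations around it, we find a listed cycle of $G$ with alternating weight zero. This contradicts the choice of $\pi$.

Thus every such pattern has a nonzero maximal minor, of degree less than $a=n\pi$. Substitute for $t$ an element of degree $a$ over $\F_\ell$, which can be constructed deterministically \cite{shoup}. As in \cite{tpd}, the minor stays nonzero because its degree is below that of the minimal polynomial of this element.
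\end{IEEEproof}

\section{Conclusions}

We showed that an arbitrarily small constant margin in Hall's condition allows the coefficients of a scalar code to be chosen in deterministic polynomial time, for all topologies at once. The refinement step uses the margin in \eqref{eq:robust}, where it makes a sparse set of checks cheap to discard. At $\eps=0$ that estimate gives nothing, and the exact representation of transversal matroids remains open. We also leave open dense topologies in small characteristic, and a running time whose exponent does not depend on $\eps$.

\end{document}
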